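\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\alo}{ALO}
\DeclareMathOperator{\mf}{MF}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator*{\argmin}{arg\,min}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\begin{document}
\title[ALO-CV and mean-field inference without convexity]{Approximate leave-one-out cross-validation and mean-field inference without convexity}
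\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Approximate leave-one-out cross-validation (ALO-CV) estimates the generalization error of a regularized estimator from a single fit. When the degrees of freedom are comparable to the sample size, its known guarantees need a convex objective and a smooth loss. We remove both requirements for Gaussian covariates, in a dimension $p$ that may be much larger than $n$. They are replaced by conditions on the computed stationary point. The main one is an empirical form of the de Almeida--Thouless condition, and its threshold is sharp. For $t$ above a logarithmic level, with probability $1-e^{-t}$, ALO-CV and the mean-field estimate are within $O(\sqrt{t/n})$ of the generalization error at every such point reached by continuation. For convex problems no continuation is needed. Examples include SCAD, MCP, redescending M-estimators and support vector machines. The proof rests on a dimension-free bound for the second moment of a random determinant.
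\end{abstract}
\maketitle
\tableofcontents

\section{Introduction to ALO-CV for non-convex problems}

Let $(x_i,y_i)_{i\in[n]}$ be an iid sample in $\R^p\times\mathcal Y$, and let $X$ have rows $x_i^T$. The quality of a vector $b\in\R^p$ is measured by
\[
\Err_g(b)=\E\bigl[g(x_{new}^Tb,\,y_{new})\bigr],
\]
where $g$ is a test function and the expectation is over a fresh observation only. We want to estimate $\Err_g(\hat b)$ when $\hat b$ comes from an attempt to minimize
\begin{equation}\label{objective}
b\mapsto\sum_{i=1}^nL_{y_i}(x_i^Tb)+R(b).
\end{equation}
The losses $L_y$ and the penalty $R$ are deterministic, proper and lower semicontinuous, with values in $\R\cup\{+\infty\}$. They are weakly convex, meaning that they become convex after adding a quadratic, so their subdifferentials are well defined. A \emph{stationary point} is a pair $(\hat b,v)\in\R^p\times\R^n$ with
\begin{equation}\label{kkt}
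X^Tv\in\partial R(\hat b),\qquad -v_i\in\partial L_{y_i}(x_i^T\hat b)\quad\text{for all }i\in[n].
\end{equation}
There may be many stationary points, and we do not specify the algorithm that selects one.

Throughout, $x_i\sim N(0,\Sigma)$ with $\Sigma$ invertible, and $y_i$ is a measurable function of $U^Tx_i$ and of independent noise. Here $U\in\R^{p\times k}$ is deterministic of rank $k$, and $1\le k<p$. Linear and single-index models correspond to $k=1$. A linear change of the variable $b$ preserves the class of penalties, the generalization error and the ALO-CV estimate. We therefore use coordinates in which $\Sigma=I_p$ and $U$ spans the first $k$ basis vectors. We write
\[
b=(b_0,b_\perp)\in\R^k\times\R^{p-k},\qquad X=(X_0,X_\perp),
\]
so that $X_\perp$ is independent of $(X_0,y)$.

\subsection{The ALO-CV estimate}

Deleting observation $i$ amounts to replacing the $i$-th loss equation in \eqref{kkt} by $v_i=0$. ALO-CV linearizes the remaining equations at $(\hat b,v)$. If $W_i$ is the derivative of $x_i^Tb$ with respect to $v_i$ in this linear system, the estimate is
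\begin{equation}\label{alo}
\alo=\frac1n\sum_{i=1}^ng\bigl(x_i^T\hat b-W_iv_i,\;y_i\bigr).
\end{equation}
A summand with $W_i=\infty$ may be given any value in the range of $g$. For twice differentiable problems, put $D=\diag(L_{y_i}''(x_i^T\hat b))$ and $\hat A=(X^TDX+\nabla^2R(\hat b))^{-1}$. Then
\[
W_i=\frac{x_i^T\hat Ax_i}{1-D_{ii}x_i^T\hat Ax_i}
\]
is the Newton weight of Rad and Maleki \cite{RM}. Versions for non-smooth losses were derived by Opper and Winther \cite{OW} and Wang et al.\ \cite{Wang}. Obuchi and Sakata \cite{OS} derived a version for piecewise quadratic non-convex penalties.

For $p$ proportional to $n$, the accuracy of ALO-CV was first proved for smooth convex problems \cite{RM,Xu}, and then for the elastic net \cite{Auddy}. Bellec \cite{BellecI} proved that the weights $W_i$ are close to the single weight used in mean-field inference, and deduced an $n^{-1/2}$ bound on the distance to exact leave-one-out. His later paper \cite{BellecII} covers every finite strongly convex penalty. Lin et al.\ \cite{Lin} treat block penalties with a ridge term by another method. All these results concern convex objectives with differentiable losses.

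The formula \eqref{alo} needs neither property, but the proofs do. A local minimizer of a non-convex objective can vanish when one observation is deleted. It need not be a continuous function of $X$, so Gaussian integration by parts is unavailable. Moreover, an algorithm could use the data to choose among exponentially many local minimizers. Some restriction is to be expected: Obuchi and Sakata observed that their formula is accurate where a replica calculation predicts a unique solution, and becomes unstable outside that region. We prove a finite-sample guarantee under an empirical version of the replica stability condition.

\subsection{Mean-field equations and stable points}

Fix scalars $\gamma\ge0$ and $\kappa$. We look for maps $\eta:\R^p\to\R^p$ and $\psi_y:\R\to\R$ such that
\begin{equation}\label{denoisers}
\begin{aligned}
q\in\partial R(b)&\iff b=\eta(q+\kappa b),\\
-v\in\partial L_y(u)&\iff v=-\psi_y(u-\gamma v).
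\end{aligned}
\end{equation}
These are the nonlinearities of approximate message passing. If $R+\kappa\|\cdot\|^2/2$ is strongly convex, then
\[
\eta(h)=\argmin_b\bigl\{R(b)+\kappa\|b\|^2/2-h^Tb\bigr\}.
\]
If $\gamma>0$ and $L_y(u)+u^2/(2\gamma)$ is strongly convex, then $\psi_y$ is the derivative of the Moreau envelope of $L_y$. The system \eqref{kkt} becomes
\begin{equation}\label{amp}
\hat b=\eta(X^Tv+\kappa\hat b),\qquad v_i=-\psi_{y_i}(x_i^T\hat b-\gamma v_i).
\end{equation}
Define the symmetric matrices
\[
A=\nabla\eta(X^Tv+\kappa\hat b),\qquad V=\diag\bigl(\psi_{y_i}'(x_i^T\hat b-\gamma v_i)\bigr).
\]
In the smooth case $A=(\nabla^2R(\hat b)+\kappa I_p)^{-1}$ and $V=D(I_n+\gamma D)^{-1}$. A kink acts as an infinite curvature in these formulas. The Jacobian $J$ of \eqref{amp} and an associated $n\times n$ matrix $T$ are
\begin{equation}\label{JT}
J=\begin{pmatrix}I_p-\kappa A&-AX^T\\ VX&I_n-\gamma V\end{pmatrix},
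\qquad
T=\begin{pmatrix}X&-\gamma I_n\end{pmatrix}J^{-1}\begin{pmatrix}0\\ I_n\end{pmatrix}.
\end{equation}

\begin{definition}\label{def:stable}
Let $K\ge2$ and $M\ge K+n+p$. A stationary point is \emph{$(K,M)$-stable}, with parameters $(\gamma,\kappa)\in[0,K]\times\R$, if the following hold.
\begin{enumerate}
\item[(S1)] The function $R+(\kappa-n/K)\|\cdot\|^2/2$ is convex. For every $y$, a $K$-Lipschitz map $\psi_y$ satisfies \eqref{denoisers}.
\item[(S2)] The matrices $A$ and $V$ satisfy $\gamma=\tr A$, $\kappa=\tr V$, and
\begin{equation}\label{AT}
\|A\|_F\|V\|_F\le1-1/K.
\end{equation}
\item[(S3)] Within distance $1/M$ of the arguments in \eqref{amp}, the derivatives $\nabla\eta$ and $\psi_{y_i}'$ exist and are $M$-Lipschitz. The numbers $\|J^{-1}\|_{op}$, $\|\hat b\|$, $\|v\|$, $1/\|\hat b_\perp\|$ and $1/\|v\|$ are at most $M$.
\end{enumerate}
\end{definition}

Condition (S1) concerns the decoupled problems that define $\eta$ and $\psi_y$. It does not make \eqref{objective} convex. Inequality \eqref{AT} is the de Almeida--Thouless condition \cite{AT}, with the fitted curvatures in place of their limiting distribution. Condition (S3) is a quantitative form of non-degeneracy, and our bounds involve $M$ only through $\log M$. Apart from the lower bound on $\|\hat b_\perp\|$, everything in the definition can be computed from the fit and $\Sigma$. Note that (S1) makes $\eta$ a $(K/n)$-Lipschitz map. With (S2), this gives
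\begin{equation}\label{basic}
0\preceq A\preceq(K/n)I_p,\quad \sqrt n\|A\|_F\le K,\quad\|V\|_{op}\le K,\quad|\kappa|\le Kn.
\end{equation}

The mean-field estimate gives every observation the same weight:
\[
\mf=\frac1n\sum_{i=1}^ng\bigl(x_i^T\hat b-\gamma v_i,\;y_i\bigr).
\]
Corrections of this form are studied for convex problems in \cite{Xu,BellecObs,BellecI}.

The matrix $T$ links the two estimates. The solutions of the linearized system without its $i$-th loss equation are the multiples of $(\dot b,\dot v)=J^{-1}(0,e_i)$. This vector satisfies $x_i^T\dot b-\gamma\dot v_i=T_{ii}$ and $\dot v_i=1-V_{ii}T_{ii}$. Since $W_i=x_i^T\dot b/\dot v_i$,
\begin{equation}\label{WT}
W_i=\gamma+\frac{T_{ii}}{1-V_{ii}T_{ii}}.
\end{equation}
For smooth losses, solving the system shows that $T$ is a recentered hat matrix:
\begin{equation}\label{Tsmooth}
T=(I_n+\gamma D)X\hat AX^T(I_n+\gamma D)-\gamma(I_n+\gamma D).
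\end{equation}
If $R$ has kinks, $\hat A$ is here the inverse Hessian on the active subspace.

\subsection{Main results}

Define the \emph{defect} of a stable point by
\begin{equation}\label{defect}
\Delta=\frac{v^TX_\perp\hat b_\perp-\gamma\|v\|^2+\kappa\|\hat b_\perp\|^2}{\|v\|^2+n\|\hat b_\perp\|^2}.
\end{equation}
Mean-field theory predicts $\Delta\approx0$. Our main theorem shows that $|\Delta|$ cannot lie between $C\sqrt{t/n}$ and a small constant, and that both estimates are accurate below this gap.

\begin{theorem}\label{thm:main}
For every $K\ge2$ there are $c,C>0$, depending only on $K$, with the following property. Let $M\ge K+n+p$ and $k\log M\le t\le cn$. Let $g$ take values in $[0,1]$ and be $\ell$-Lipschitz in its first argument. With probability at least $1-e^{-t}$, the following hold simultaneously for all $(K,M)$-stable points.
\begin{enumerate}
\item[(a)] If $|\Delta|\le c$, then
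\begin{equation}\label{main_mf}
|\Delta|\le C\sqrt{\frac tn},\qquad
|\mf-\Err_g(\hat b)|\le C\Bigl(1+\frac{\ell\|v\|}{\sqrt n}\Bigr)\sqrt{\frac tn}.
\end{equation}
If in addition $\|T\|_{op}\le K$, then
\begin{equation}\label{main_alo}
\begin{gathered}
\sum_{i=1}^n\min\{1,(W_i-\gamma)^2\}\le Ct,\\
|\alo-\Err_g(\hat b)|\le C\Bigl(1+\frac{\ell\|v\|}{\sqrt n}\Bigr)\sqrt{\frac tn}.
\end{gathered}
\end{equation}
\item[(b)] If $R$ and all $L_y$ are convex, (a) holds without the hypothesis $|\Delta|\le c$.
\end{enumerate}
\end{theorem}

The defect is not observable, but a sequence of nearby fits cannot cross the gap. Non-convex estimators are commonly computed along such sequences, with warm starts from zero or from a convex problem \cite{Zhang,BH,MFH}. This gives a statement that does not mention $\Delta$.

\begin{corollary}[Continuation]\label{cor:path}
Fix $m$ objectives of the form \eqref{objective}, and let $K,M,g$ be as in Theorem~\ref{thm:main}. There are $c,C>0$, depending only on $K$, such that for $k\log M+\log m\le t\le cn$ the following holds with probability at least $1-e^{-t}$.

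Let $(\hat b^j,v^j)_{j\ge0}$ be any finite sequence of $(K,M)$-stable points of these objectives, with parameters $(\gamma_j,\kappa_j)$, such that
\begin{equation}\label{steps}
\begin{gathered}
\|v^{j+1}-v^j\|+\|X(\hat b^{j+1}-\hat b^j)\|+\sqrt n\|\hat b^{j+1}-\hat b^j\|\le c\|v^j\|,\\
|\gamma_{j+1}-\gamma_j|+|\kappa_{j+1}-\kappa_j|/n\le c.
\end{gathered}
\end{equation}
Suppose that the losses and the penalty at $j=0$ are convex. Then \eqref{main_mf} holds at every point of the sequence, and \eqref{main_alo} holds at every point with $\|T\|_{op}\le K$. The same is true for $j\ge1$ if the sequence starts instead from $\hat b^0=0$, $\gamma_0=0$, $v^0\ne0$. In that case the first point need not be stable.
\end{corollary}

If $M$ and $m$ are polynomial in $n+p$, the rate is $\sqrt{k\log(n+p)/n}$. Because the bounds are simultaneous, they remain valid at the point selected by minimizing ALO-CV. They also cover the misclassification error. Indeed, the 0--1 loss lies between two $\ell$-Lipschitz functions whose generalization errors differ by at most $1/(\ell\|\hat b\|)$, and one can take $\ell=(n/t)^{1/4}$.

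\subsection{Examples of stable points}

We work out (S1), (S2) and the condition on $T$, assuming that the derivatives $A,V$ exist. Below, $\eps\in(0,1)$ is a fixed margin, and $K$ depends only on the constants named in the example.

\begin{example}[SCAD and MCP]\label{ex:mcp}
Take the square loss and an isotropic design. Let $R$ be a separable penalty with a kink at zero and second derivative $0$ or $-n\rho$ elsewhere \cite{FL,Zhang}. Suppose that $ns_1$ of the nonzero coefficients lie where the penalty is strictly concave, and $ns_0$ lie where it is affine. Then (S1) and (S2) hold whenever
\begin{equation}\label{mcp}
s_0+(\sqrt{s_1}+\sqrt\rho)^2\le1-\eps.
\end{equation}
To see this, let $x$ be the largest root of $x+s_1\rho/x=1-s_0-s_1-\rho$. The choice $\kappa=n(\rho+x)$, $\gamma=n/\kappa-1$ solves the two equations in (S2). By \eqref{mcp},
\[
x-s_1\rho/x\ge\bigl(\sqrt x-\sqrt{s_1\rho/x}\bigr)^2\ge\eps.
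\]
Hence $\kappa-n\rho\ge\eps n$, and
\[
1-\|A\|_F^2\|V\|_F^2=1-s_0-s_1(1+\rho/x)^2=(\rho+x)(1-s_1\rho/x^2)\ge\eps.
\]
By \eqref{Tsmooth}, the condition on $T$ asks that the hat matrix $X\hat AX^T$ have bounded norm. At a local minimizer, this is a quantitative form of the local convexity diagnostic of \cite{BH}.
\end{example}

\begin{example}[Redescending M-estimators]
Let $R=0$ and $-\rho\le L_y''\le1$, as for the Tukey and Cauchy losses, with arbitrary $\Sigma$. Then $A=I_p/\kappa$ and $\kappa=p/\gamma$. Conditions (S1) and (S2) hold if some $0<\gamma\le\min\{(1-\eps)/\rho,\;p/(\eps n)\}$ satisfies
\[
\sum_{i=1}^n\frac{\gamma D_{ii}}{1+\gamma D_{ii}}=p,\qquad
\sum_{i=1}^n\Bigl(\frac{\gamma D_{ii}}{1+\gamma D_{ii}}\Bigr)^2\le(1-\eps)p.
\]
These conditions and \eqref{Tsmooth} can be checked without knowing $\Sigma$.
\end{example}

\begin{example}[Support vector machines and quantile regression]
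Take a convex piecewise linear loss, $R(b)=n\nu\|b\|^2/2$ with $\nu>0$, an isotropic design and $p\le n/\eps$. Let $I$ be the set of observations fitted at a kink, and suppose $|I|\le p-\eps n$. This is automatic if $p\ge(1+\eps)n$. Then (S1) and (S2) hold with
\[
\gamma=\frac{p-|I|}{n\nu},\qquad\kappa=\frac{|I|}\gamma,\qquad\|A\|_F^2\|V\|_F^2=\frac{|I|}p.
\]
Let $X_I$ contain the rows in $I$. The equation $J(\dot b,\dot v)=(0,\zeta)$ reads
\[
n\nu\dot b=X^T\dot v,\qquad X_I\dot b=\gamma\zeta_I,\qquad\dot v_{I^c}=\zeta_{I^c}.
\]
So $T$ is bounded if $\|X\|_{op}\le C\sqrt n$ and $s_{\min}(X_I)\ge c\sqrt n$. For fixed $I$ and $d=p-|I|+1$, one has $\mathbb P(s_{\min}(X_I)\le u)\le(eu\sqrt p/d)^d$ \cite[Proposition A.3]{HMT}. A union bound over the $2^n$ sets shows that both inequalities hold for all such $I$, with exponentially high probability.
\end{example}

\begin{example}[Strongly convex penalties]
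In the setting of \cite{BellecI,BellecII}, the penalty is $n\mu$-strongly convex, $0\le L_y''\le1$, and $p/n$ is bounded. The intermediate value theorem gives a solution of the equations in (S2) with $\gamma\le p/(n\mu)$. It satisfies
\[
\|A\|_F^2\|V\|_F^2\le\|\kappa A\|_{op}\|\gamma V\|_{op}\le\gamma/(1+\gamma).
\]
Thus (S1) and (S2) always hold. By \eqref{Tsmooth}, $T$ is bounded if $\|X\|_{op}\le C\sqrt n$.
\end{example}

\begin{example}[The Lasso, and sharpness of the threshold]
Take the square loss and a convex polyhedral penalty, with any $p$ and $\Sigma$. Then $\kappa A$ and $X\hat AX^T$ are orthogonal projections, of rank $d$ say. For the Lasso, $d$ is the support size. We find $\kappa=n-d$, $\gamma=d/(n-d)$ and $\|A\|_F^2\|V\|_F^2=d/n$. The three conditions reduce to $d\le(1-\eps)n$.

Now take basis pursuit, where $L_y$ is the convex indicator of $\{y\}$, at a solution with $n$ nonzero coefficients. The pair $(\gamma,\kappa)=(1,n)$ satisfies (S1) and the equations in (S2), with $T=I_n$ and $\|A\|_F\|V\|_F=1$. By \eqref{WT}, every $W_i$ is infinite. Hence the right-hand side of \eqref{AT} cannot be replaced by $1$, even for convex problems.
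\end{example}

\subsection{Method and scope}

Fixing $(\hat b,v,X\hat b,X^Tv)$ confines the design to an affine fiber, on which its law is tilted by a determinant. We take this description, and the idea of comparing $W_i$ with a common weight, from \cite{BellecI}. The same determinant appears in the Kac--Rice formula. That formula has been used to locate the local minima of smooth empirical risks, at exponential scale in $n$, in \cite{MBB,AMS,MS}. Our counting argument belongs to that family. Replica stability conditions also appear in the asymptotic analysis of non-convex estimators in \cite{Vilucchio}.

To reach the rate $\sqrt{t/n}$, we need the determinant up to polynomial factors. Theorem~\ref{thm:det} bounds its second moment up to a constant, throughout the region \eqref{AT}. The same bound, applied to randomly perturbed curvatures, controls all the ALO-CV weights at once. Neither Stein's formula nor leave-one-out fits are used.

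The results are certificates for the realized fit. We do not prove that continuation remains stable in a given non-convex model, and we give no a priori bound on $M$. Nothing is claimed about stationary points with a large defect. Unlike \cite{BellecI,BellecII}, we use bounded test functions and compare with the generalization error rather than with exact leave-one-out.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_{op}$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $[n]=\{1,\dots,n\}$. From now on, $c$ and $C$ depend only on $K$ and may change between occurrences. All functions of $y$ are assumed jointly measurable. An assertion holds with probability at least $1-\eps$ if it holds on an event of at least that probability.

\section{Gaussian determinants: probabilistic results}

In this section $A,V,\gamma,\kappa$ are deterministic, and we regard the matrices in \eqref{JT} as functions $J(X)$ and $T(X)$ of the design. The matrix $G\in\R^{n\times p}$ has iid $N(0,1)$ entries.

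\begin{theorem}\label{thm:det}
Let $A$ and $V$ be real symmetric, with eigenvalues of any sign. Let $\alpha\ge\|A\|_F$ and $\beta\ge\|V\|_F$ be positive with $\alpha\beta<1$. Then, for all real $\gamma,\kappa$,
\[
\E\bigl[\det J(G)^2\bigr]\le\frac{e^{-2\gamma\kappa}}{(1-\alpha\beta)^6}
\exp\Bigl(\frac{[\beta(\tr A-\gamma)+\alpha(\tr V-\kappa)]^2}{2\alpha\beta(1-\alpha\beta)}\Bigr).
\]
\end{theorem}

\begin{proof}
Let $\Omega$ be an antisymmetric $4\times4$ matrix whose six upper entries are independent standard complex Gaussians, with $\E|\Omega_{ab}|^2=1$. Let $\Omega_0$ be antisymmetric, with upper entries $1$ at $(1,2)$ and $(3,4)$ and $0$ elsewhere. Put
\[
\langle\Omega\rangle=\Omega_{12}+\Omega_{34},\qquad|\Omega|^2=\sum_{a<b}|\Omega_{ab}|^2.
\]
Write $A_j,V_i$ for the eigenvalues of $A,V$. Lemma~\ref{lem:pf} gives, for every $r>0$,
\begin{multline}\label{duality}
e^{2\gamma\kappa}\,\E\bigl[\det J(G)^2\bigr]\\
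=\E\Bigl[e^{-r\kappa\langle\Omega\rangle-\gamma\langle\bar\Omega\rangle/r}
\prod_{i=1}^n\Pf(\Omega_0+rV_i\Omega)\prod_{j=1}^p\Pf(\Omega_0+A_j\bar\Omega/r)\Bigr].
\end{multline}
Factor $\Pf(\Omega_0+x\Omega)=(1+x\omega_1)(1+x\omega_2)$, where $\omega_1+\omega_2=\langle\Omega\rangle$. Squaring shows that $\Omega_0^{-1}\Omega$ has eigenvalues $\omega_1,\omega_1,\omega_2,\omega_2$. Schur's inequality then gives $|\omega_1|^2+|\omega_2|^2\le|\Omega|^2$. As in Carleman's determinant inequality, we use $|1+z|\le\exp(\operatorname{Re}z+|z|^2/2)$. For real $x$ this yields
\[
|\Pf(\Omega_0+x\Omega)|\le\exp\bigl(x\operatorname{Re}\langle\Omega\rangle+x^2|\Omega|^2/2\bigr).
\]
Choose $r=\sqrt{\alpha/\beta}$ and put $\lambda=r(\tr V-\kappa)+(\tr A-\gamma)/r$. The integrand in \eqref{duality} has modulus at most $\exp(\lambda\operatorname{Re}\langle\Omega\rangle+\alpha\beta|\Omega|^2)$. The expectation of this bound is
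\[
(1-\alpha\beta)^{-6}\exp\Bigl(\frac{\lambda^2}{2(1-\alpha\beta)}\Bigr).\qedhere
\]
\end{proof}

We next include the diagonal of $T$ and pass to an affine fiber. Define
\[
\Gamma_K=\sum_{i=1}^nT_{ii}^2\quad\text{if $J$ is invertible and }\|T\|_{op}\le K,
\]
and $\Gamma_K=0$ otherwise.

\begin{corollary}\label{cor:fiber}
Let $K\ge2$. Let $A$ be symmetric and $V$ diagonal, satisfying \eqref{AT} and
\[
\sqrt n\|A\|_F\le K,\quad\|V\|_F\le K\sqrt n,\quad\sqrt n|\tr A-\gamma|\le1,\quad|\tr V-\kappa|\le\sqrt n.
\]
Let $P,Q$ be orthogonal projections with $\dim\ker P+\dim\ker Q\le d$. Let $N$ be deterministic with $QNP=0$. Then, for $X=N+QGP$,
\[
\E\bigl[|\det J(X)|\,e^{c\Gamma_K(X)}\bigr]\le C\bigl[(np+1)(1+\|N\|_F)^2\bigr]^de^{-\gamma\kappa}.
\]
\end{corollary}

\begin{proof}
Put $c_1=1/(6K^2)$ and
\begin{equation}\label{aw}
a=\sqrt n\|A\|_F+c_1,\qquad w=\|V\|_F/\sqrt n+c_1.
\end{equation}
Then $a,w\in[c_1,2K]$ and $aw\le1-1/(2K)$.

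Let $s\in\{\pm1\}^n$ be uniform and independent of $G$. For $c_2\in(0,c_1]$, let $J_s$ be the matrix $J$ with $V$ replaced by $V+c_2\diag(s)$. Apply Theorem~\ref{thm:det} with $\alpha=a/\sqrt n$ and $\beta=w\sqrt n$. If $c_2$ is small enough in terms of $K$,
\begin{equation}\label{signs}
\E\bigl[\det J_s(G)^2\bigr]\le Ce^{-2\gamma\kappa}\,\E\exp\Bigl(\frac{Cc_2^2}n\Bigl(\sum_is_i\Bigr)^2\Bigr)\le Ce^{-2\gamma\kappa}.
\end{equation}

Every matrix in the linear space $\{N':QN'P=0\}$ has rank at most $d$. Hence, given $s$ and $QGP$, the map $N'\mapsto\det J_s(N'+QGP)$ is a polynomial of degree at most $2d$ on this space. The matrix $G-QGP$ is standard Gaussian in the space and independent of $QGP$. Lemma~\ref{lem:poly} therefore gives
\begin{equation}\label{transfer}
\E\bigl[\det J_s(X)^2\bigr]\le\bigl[(np+1)(1+\|N\|_F)^2\bigr]^{2d}\,\E\bigl[\det J_s(G)^2\bigr].
\end{equation}

Finally,
\[
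J_s=J+c_2\begin{pmatrix}0\\I_n\end{pmatrix}\diag(s)\begin{pmatrix}X&-\gamma I_n\end{pmatrix},
\]
so $\det J_s=\det J\cdot\det(I_n+c_2\diag(s)T)$ when $J$ is invertible. Since $c_2K\le1/2$, Lemma~\ref{lem:minors} gives, for every $X$,
\[
\E_s\bigl[\det J_s(X)^2\bigr]\ge\det J(X)^2\exp\bigl(c_2^2\Gamma_K(X)/2\bigr).
\]
Combine this with \eqref{signs}, \eqref{transfer} and the Cauchy--Schwarz inequality.
\end{proof}

\section{Affine fibers: a bound over all stationary points}

To sum over fibers, we change variables from the stationary point to the vectors $X^Tv+\kappa'\hat b$ and $X\hat b-\gamma'v$. The pair $(\gamma',\kappa')$ may differ from $(\gamma,\kappa)$, and this freedom will produce the gap in Theorem~\ref{thm:main}. Write $d_\gamma=\gamma'-\gamma$ and $d_\kappa=\kappa'-\kappa$, and define
\begin{equation}\label{gain}
\mathcal I=\log\det(I_n+d_\gamma V)+\log\det(I_p+d_\kappa A)+\gamma\kappa-\gamma'\kappa'.
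\end{equation}
Let $C_0$ be a constant depending only on $K$; its value is determined in Section~\ref{sec:proofs}. We call $(\gamma',\kappa')$ \emph{admissible} for a stable point if the following hold.
\begin{enumerate}
\item[(A1)] The map $(b,q)\mapsto q+\kappa'b$ is injective on the graph of $\partial R$. For every $y$, the map $(u,v)\mapsto u-\gamma'v$ is injective on the graph of $-\partial L_y$.
\item[(A2)] We have $|\gamma'|,|\kappa'|\le M^{C_0}$. All eigenvalues of $I_n+d_\gamma V$ and $I_p+d_\kappa A$ are at least $M^{-C_0}$.
\item[(A3)] We have $\gamma'\|v\|^2-\kappa'\|\hat b_\perp\|^2=v^TX_\perp\hat b_\perp$ and $\mathcal I\ge0$.
\end{enumerate}

\begin{proposition}\label{prop:count}
In the setting of Theorem~\ref{thm:main}, with probability at least $1-e^{-t}$, we have $\|X\|_F\le M^2$, and every $(K,M)$-stable point and every admissible pair satisfy
\begin{gather}
\mathcal I+\Gamma_K\le Ct,\label{count1}\\
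\|X_\perp\hat b_\perp-\gamma'v\|\le C\sqrt n\|\hat b_\perp\|,\label{count2}\\
\Bigl|\frac1n\sum_{i=1}^ng(x_i^T\hat b-\gamma'v_i,y_i)-\Err_g(\hat b)\Bigr|\le C\sqrt{t/n}+C\ell M^{-3}.\label{count3}
\end{gather}
\end{proposition}

\begin{proof}
By Gaussian concentration, $\|X\|_F\le M^2$ outside an event of probability $e^{-n}$. We use three constants $3\le C_1\le C_2\le C_3$, chosen large in this order. Put $\varsigma=M^{-C_2}$ and $t'=C_3t$. Taking $c$ small, we may assume $t'\le n/2$.

\smallskip\noindent\emph{Step 1: a counting integral.}
Let $\Pi$ be the set of vectors
\[
\pi=(\gamma,\kappa,\gamma',\kappa',\sigma,\tau,\theta)\in\R^6\times\R^k
\]
that satisfy (S1), (A1) and
\[
\gamma\in[0,K],\quad|\kappa|\le Kn,\quad|\gamma'|,|\kappa'|\le M^{C_0},\quad\sigma,\tau\in[1/M,M],\quad\|\theta\|\le M.
\]
This set is deterministic. It contains a $\varsigma$-net $\Pi_0$ with at most $M^{Ck}$ elements.

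Fix $\pi\in\Pi_0$, and let $\eta,\psi_y$ be the maps \eqref{denoisers} for its values of $\gamma,\kappa$. For $\omega=(h,z)\in\R^p\times\R^n$, set
\begin{gather*}
b=\eta(h),\qquad v_i=-\psi_{y_i}(z_i),\qquad h'=h+d_\kappa b,\qquad z'=z-d_\gamma v,\\
F(\omega)=(h-\kappa b-X^Tv,\;z+\gamma v-Xb).
\end{gather*}
With $q=h-\kappa b$ and $u=z+\gamma v$, the vector $\omega$ parametrizes the points $(b,q)$ and $(u_i,v_i)$ of the graphs in (A1). In these terms $F=(q-X^Tv,u-Xb)$. The map $F$ is Lipschitz. Where the derivatives exist, put $A=\nabla\eta(h)$ and $V=\diag(\psi_{y_i}'(z_i))$, and define $J,T,\mathcal I$ from them. Then $\nabla F=J^T$.

Let $\mathcal S$ be the set of $(\omega,X)$ for which these derivatives exist,
\[
\|X\|_F\le M^2,\quad\|A\|_F\|V\|_F\le1-\tfrac1{2K},\quad I_n+d_\gamma V\succ0,\quad I_p+d_\kappa A\succ0,
\]
and each of the following quantities has norm at most $M^{-C_1}$:
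\begin{gather*}
b_0-\theta,\qquad\|b_\perp\|-\sigma,\qquad\|v\|-\tau,\\
\tr A-\gamma,\qquad\tr V-\kappa,\qquad v^TX_\perp b_\perp-\gamma'\tau^2+\kappa'\sigma^2.
\end{gather*}

Let $\xi\sim N(0,I_n)$ be independent of the data, and put
\[
e(\theta,\sigma)=\E\,g\bigl((X_0\theta)_1+\sigma\xi_1,\,y_1\bigr).
\]
Thus $\Err_g(b)=e(b_0,\|b_\perp\|)$. Let $\mathcal B$ be the set of $z'\in\R^n$ such that
\[
\|z'-X_0\theta\|>2\sigma\sqrt n\quad\text{or}\quad\Bigl|\frac1n\sum_ig(z_i',y_i)-e(\theta,\sigma)\Bigr|>\sqrt{t'/n}.
\]
This set depends on the data only through $(X_0,y)$. Gaussian concentration and Hoeffding's inequality give
\begin{equation}\label{hoeffding}
\mathbb P(X_0\theta+\sigma\xi\in\mathcal B)\le3e^{-t'}.
\end{equation}
Let $f$ be the uniform probability density on the ball of radius $\varsigma$ centered at $0\in\R^{p+n}$. Let $c_*$ be the constant $c$ of Corollary~\ref{cor:fiber}, applied with $2K$. Define
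\[
\mathcal N_\pi=\int1_{\mathcal S}(\omega,X)\,f(F(\omega))\,|\det J|\,e^{\mathcal I+c_*\Gamma_{2K}}\bigl(1_{\mathcal B}(z')+e^{-t'}\bigr)\,d\omega.
\]

\smallskip\noindent\emph{Step 2: its expectation.}
We prove that
\begin{equation}\label{EN}
\E\,\mathcal N_\pi\le M^{Ck}e^{-t'},
\end{equation}
with $C$ independent of $C_3$. Condition on $(X_0,y)$, and fix an $\omega$ for which the integrand is not identically zero. Then $b,v,A,V,h',z'$ are deterministic, and $b_\perp,v\ne0$. With $\bar b=b_\perp/\|b_\perp\|$ and $\bar v=v/\|v\|$, decompose
\[
X_\perp=N+(I_n-\bar v\bar v^T)X_\perp(I_{p-k}-\bar b\bar b^T).
\]
The two terms are independent. The first is standard Gaussian in a space of dimension $n+p-k-1$, and it determines $X_\perp b_\perp$, $X_\perp^Tv$ and $F(\omega)$. We bound three factors.

First, condition also on $N$. Apply Corollary~\ref{cor:fiber} with $2K$, $d=k+2$ and the mean $(X_0,N)$, whose Frobenius norm is at most $M^2$ on $\mathcal S$. The bounds on $\|A\|_F$ and $\|V\|_F$ follow from (S1) as in \eqref{basic}. We obtain
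\begin{equation}\label{factor1}
\E\bigl[1_{\mathcal S}|\det J|e^{c_*\Gamma_{2K}}\bigm|N,X_0,y\bigr]\le M^{Ck}e^{-\gamma\kappa}.
\end{equation}

Second, we bound the density of $N$. We have
\[
\|N\|_F^2=\|X_\perp\bar b\|^2+\|X_\perp^T\bar v\|^2-(\bar v^TX_\perp\bar b)^2.
\]
Completing squares turns this into
\begin{multline*}
\|N\|_F^2=\frac{\|X_\perp b_\perp-\gamma'v\|^2}{\|b_\perp\|^2}+\frac{\|X_\perp^Tv+\kappa'b_\perp\|^2}{\|v\|^2}-2\gamma'\kappa'\\
-\frac{(v^TX_\perp b_\perp-\gamma'\|v\|^2+\kappa'\|b_\perp\|^2)^2}{\|v\|^2\|b_\perp\|^2}.
\end{multline*}
Where the integrand is nonzero, $(h',z')$ is within $\varsigma$ of $(X^Tv+\kappa'b,\,Xb-\gamma'v)$. All norms and inverse denominators above are bounded by a power of $M$ that does not depend on $C_1$. For $C_1$ large, the definition of $\mathcal S$ therefore gives $\|h_0'\|\le M^C$ and
\[
\|N\|_F^2\ge\frac{\|z'-X_0\theta\|^2}{\sigma^2}+\frac{\|h_\perp'\|^2}{\tau^2}-2\gamma'\kappa'-1.
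\]
Let $\varphi_\sigma$ and $\varphi_\tau$ be the densities of $N(0,\sigma^2I_n)$ and $N(0,\tau^2I_{p-k})$. At the relevant values of $N$, its density is at most
\begin{equation}\label{factor2}
C\sigma^n\tau^{p-k}e^{\gamma'\kappa'}\varphi_\sigma(z'-X_0\theta)\,\varphi_\tau(h_\perp').
\end{equation}

Third, $F(\omega)$ is an affine function of $N$. The singular values of its linear part are $\|b_\perp\|$ with multiplicity $n-1$, $\|v\|$ with multiplicity $p-k-1$, and $(\|b_\perp\|^2+\|v\|^2)^{1/2}$. For $C_1$ large, their product is at least $M^{-C}\sigma^n\tau^{p-k}$. The integral of $f$ over an affine subspace of codimension $k+1$ is at most $(\sqrt{n+p}/\varsigma)^{k+1}$. Hence
\begin{equation}\label{factor3}
\int f(F(\omega))\,dN\le M^{Ck}\sigma^{-n}\tau^{-(p-k)}.
\end{equation}

Multiply \eqref{factor1}, \eqref{factor2} and \eqref{factor3}. By \eqref{gain},
\[
e^{\mathcal I+\gamma'\kappa'-\gamma\kappa}=\det(I_p+d_\kappa A)\det(I_n+d_\gamma V).
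\]
This is the Jacobian of the Lipschitz map $\omega\mapsto(h',z')$, which is injective by (A1). Tonelli's theorem and the area formula \cite[Section 3.3]{EG} show that $\E[\mathcal N_\pi\mid X_0,y]$ is at most
\[
M^{Ck}\int1_{\{\|h_0'\|\le M^C\}}\,\varphi_\tau(h_\perp')\,\varphi_\sigma(z'-X_0\theta)\bigl(1_{\mathcal B}(z')+e^{-t'}\bigr)\,dh'\,dz'.
\]
The integral over $h'$ is at most $M^{Ck}$. Averaging over $(X_0,y)$ and using \eqref{hoeffding} proves \eqref{EN}.

By Markov's inequality and $t\ge k\log M$, we can choose $C_3$ so that, with probability at least $1-e^{-t}$,
\begin{equation}\label{good}
\|X\|_F\le M^2\quad\text{and}\quad\mathcal N_\pi<e^{-1}\ \text{ for all }\pi\in\Pi_0.
\end{equation}

\smallskip\noindent\emph{Step 3: every stable point is counted.}
Assume \eqref{good}, and take a stable point with an admissible pair. Its vector $(\gamma,\kappa,\gamma',\kappa',\|\hat b_\perp\|,\|v\|,\hat b_0)$ lies in $\Pi$. Let $\pi_*\in\Pi_0$ be within $\varsigma$ of it, and mark the components of $\pi_*$ with a star.

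First form $F$ with the point's own parameters, and let $\hat\omega$ be the corresponding zero. By (S3), $\|\nabla F(\hat\omega)^{-1}\|_{op}\le M$, and $\nabla F$ is $M^C$-Lipschitz within $1/M$ of $\hat\omega$. Let $\|\zeta\|\le\varsigma$. For $C_2$ large, the map
\[
\omega\mapsto\omega-\nabla F(\hat\omega)^{-1}(F(\omega)-\zeta)
\]
is a contraction of the closed ball of radius $2M\varsigma$ around $\hat\omega$. So $F=\zeta$ has a solution in that ball.

Now describe the same points of the graphs with the parameters of $\pi_*$. This does not change $b$, $v$ or the value of $F$. It replaces $A$ and $V$ by
\[
A(I_p+(\kappa_*-\kappa)A)^{-1}\quad\text{and}\quad V(I_n+(\gamma_*-\gamma)V)^{-1}.
\]
By (S3) and (A2), the resulting values of $b,v,z',A,V,J^{-1},T,\mathcal I$ differ from their values at the stable point by at most $M^C\varsigma$, with $C$ independent of $C_2$. Choose $C_2$ large. Then, for every $\|\zeta\|\le\varsigma$, the solution has the following properties:
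\begin{itemize}
\item it belongs to the set $\mathcal S$ of $\pi_*$;
\item its vector $z'$ is within $M^{-3}$ of $X\hat b-\gamma'v$;
\item its value of $\mathcal I+c_*\Gamma_{2K}$ is at least $\Lambda-1$, where $\Lambda\ge0$ is the value of $\mathcal I+c_*\Gamma_K$ at the stable point.
\end{itemize}

Suppose that $\Lambda\ge t'$, or that all these vectors $z'$ lie in $\mathcal B$. In either case,
\[
e^{\mathcal I+c_*\Gamma_{2K}}\bigl(1_{\mathcal B}(z')+e^{-t'}\bigr)\ge e^{-1}
\]
on a subset of $\mathcal S$ whose image under $F$ covers the support of $f$. The area formula gives $\mathcal N_{\pi_*}\ge e^{-1}$, which contradicts \eqref{good}.

Hence $\Lambda<t'$, which gives \eqref{count1}. Also, some $z'\notin\mathcal B$ is within $M^{-3}$ of $X\hat b-\gamma'v$. Recall that $(\theta_*,\sigma_*)$ is within $M^{-3}$ of $(\hat b_0,\|\hat b_\perp\|)$. Since $\|X_0\|_F\le M^2$ and $\|\hat b_\perp\|\ge1/M$, we obtain \eqref{count2}. Since $g$ is $\ell$-Lipschitz, we obtain \eqref{count3}.
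\end{proof}

\section{Choice of the shift and proofs of the main results}\label{sec:proofs}

It remains to construct admissible pairs with a large value of $\mathcal I$. We work on the event of Proposition~\ref{prop:count}, fix a stable point, and write $\sigma=\|\hat b_\perp\|$ and $\tau=\|v\|$. Let $A_j,V_i$ be the eigenvalues of $A,V$. By the equations in (S2),
\begin{multline}\label{gain2}
\mathcal I=\sum_i\bigl[\log(1+d_\gamma V_i)-d_\gamma V_i\bigr]\\
+\sum_j\bigl[\log(1+d_\kappa A_j)-d_\kappa A_j\bigr]-d_\gamma d_\kappa.
\end{multline}
The two sums are nonpositive. Condition \eqref{AT} provides a direction in which the last term outweighs them.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Take $a,w$ from \eqref{aw}, and set
\begin{equation}\label{shift}
d_\gamma=ra,\qquad d_\kappa=-rnw,\qquad|r|\le r_0:=1/(8K^3).
\end{equation}
The maps $d_\gamma\psi_y$ and $d_\kappa\eta$ are $1/(4K)$-Lipschitz. This gives (A1), and also (A2) if $C_0$ is large. Using $\log(1+x)-x\ge-x^2/(2(1-|x|))$ in \eqref{gain2}, and then $aw\le1-1/(2K)$, we find
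\begin{equation}\label{quadratic}
\mathcal I\ge nr^2aw\Bigl(1-\frac{aw}{1-1/(4K)}\Bigr)\ge\frac{c_1^2}{4K}\,nr^2.
\end{equation}
The equation in (A3) reads $d_\gamma\tau^2-d_\kappa\sigma^2=\Delta(\tau^2+n\sigma^2)$. It holds for
\[
r=\hat r:=\Delta\,\frac{\tau^2+n\sigma^2}{a\tau^2+wn\sigma^2},\qquad\text{where}\quad\frac{|\Delta|}{2K}\le|\hat r|\le\frac{|\Delta|}{c_1}.
\]
If $|\Delta|\le c_1r_0$, then $|\hat r|\le r_0$. The rest of the proof uses only $|\hat r|\le r_0$.

The pair with $r=\hat r$ is admissible. By \eqref{count1} and \eqref{quadratic}, $|\hat r|\le C\sqrt{t/n}$. The same bound follows for $|\Delta|$ and $|\gamma'-\gamma|$. Replacing $\gamma'$ by $\gamma$ in \eqref{count3} costs at most $\ell|\gamma'-\gamma|\tau/\sqrt n$. The term $\ell M^{-3}$ is absorbed because $\tau\ge1/M$ and $M\ge n$. This proves \eqref{main_mf}. For later use, \eqref{count2} also gives
\begin{equation}\label{size}
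\|X_\perp\hat b_\perp\|\le C(\tau^2+n\sigma^2)^{1/2}.
\end{equation}

Now assume $\|T\|_{op}\le K$, so that \eqref{count1} gives $\sum_iT_{ii}^2\le Ct$. If $|T_{ii}|\le1/(2K)$, then $|W_i-\gamma|\le2|T_{ii}|$ by \eqref{WT}. In all cases, therefore,
\[
\min\{1,(W_i-\gamma)^2\}\le4K^2T_{ii}^2.
\]
This proves the first bound in \eqref{main_alo}. In particular, at most $Ct$ indices have $|W_i-\gamma|>1$. Use $0\le g\le1$ on these indices, and the Cauchy--Schwarz inequality on the others. We obtain
\[
|\alo-\mf|\le Ct/n+C\ell\tau\sqrt t/n,
\]
and the second bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
We show that $|\hat r|>r_0$ is impossible. Convexity and \eqref{denoisers} give
\[
V_i\ge0,\qquad\gamma V_i\le1,\qquad\kappa=\tr V\ge0,\qquad\kappa A_j\le1.
\]
Convexity also gives the injectivity in (A1) for every $\gamma'>0$ and every $\kappa'>0$.

Suppose $\hat r>r_0$. Let $(\gamma_1,\kappa_1)$ be the pair \eqref{shift} with $r=r_0$. At this pair, $\gamma_1\ge c_1r_0$, and $\mathcal I\ge c_1^2r_0^2n/(4K)$. Differentiating \eqref{gain2} there, and using $aw<1-1/(4K)$, gives
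\[
\frac{\partial\mathcal I}{\partial\gamma'}=-d_\kappa-\sum_i\frac{d_\gamma V_i^2}{1+d_\gamma V_i}>0,\qquad
\frac{\partial\mathcal I}{\partial\kappa'}=-d_\gamma-\sum_j\frac{d_\kappa A_j^2}{1+d_\kappa A_j}<0.
\]
For $\lambda\ge1$, put $\gamma'=\lambda\gamma_1$. Put $\kappa'=\kappa_1/\lambda$ if $\kappa_1>0$, and $\kappa'=\kappa_1$ otherwise. Condition (A1) holds along this curve, and
\[
\mathcal I=\sum_i\log(1-\gamma V_i+\gamma'V_i)+\sum_j\log(1-\kappa A_j+\kappa'A_j)+\gamma\kappa-\gamma'\kappa'.
\]
If $\kappa_1\le0$, every term is nondecreasing in $\lambda$. If $\kappa_1>0$, the product $\gamma'\kappa'$ is constant. Then $\mathcal I$ is a convex function of $\log\lambda$, with positive derivative at $\lambda=1$. In both cases $\mathcal I$ is nondecreasing.

The quantity $\gamma'\tau^2-\kappa'\sigma^2$ starts below $v^TX_\perp\hat b_\perp$, because $\hat r>r_0$. It increases continuously to infinity, so the equation in (A3) holds for some $\lambda$. By (S3) and $\|X\|_F\le M^2$, this $\lambda$ is at most $M^C$. The arguments of the logarithms are at least $1/(2\lambda)$. Thus (A2) holds for a suitable $C_0$ depending only on $K$, which fixes that constant. We have found an admissible pair with $\mathcal I\ge c_1^2r_0^2n/(4K)$. This contradicts \eqref{count1} when $t/n$ is small enough.

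If $\hat r<-r_0$, start from $r=-r_0$. There $\kappa_1\ge c_1r_0n$, and the two derivatives have the opposite signs. Put $\kappa'=\lambda\kappa_1$, with $\gamma'=\gamma_1/\lambda$ if $\gamma_1>0$ and $\gamma'=\gamma_1$ otherwise. Again $\mathcal I$ is nondecreasing, while $\gamma'\tau^2-\kappa'\sigma^2$ decreases to $-\infty$. The same contradiction follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:path}]
Apply Proposition~\ref{prop:count} with $3t$ to each of the $m$ objectives, and intersect these events with $\{\|X_0\|_{op}\le3\sqrt n\}$. The failure probability is at most $me^{-3t}+e^{-n/2}\le e^{-t}$.

We prove by induction that $|\Delta_j|\le C\sqrt{t/n}$ and that \eqref{size} holds at the $j$-th point. For a convex first problem, this follows from the two proofs above. For $\hat b^0=0$ and $\gamma_0=0$, both left-hand sides vanish.

Assume both bounds at step $j$, and put $S^2=\|v^j\|^2+n\|\hat b^j_\perp\|^2$. Let $c'$ be the constant in \eqref{steps}. That condition and the bound on $X_0$ give
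\[
\|X_\perp(\hat b_\perp^{j+1}-\hat b_\perp^j)\|\le3c'S.
\]
By \eqref{steps}, \eqref{size} and \eqref{basic}, the numerator and the denominator of \eqref{defect} each change by at most $Cc'S^2$. For small $c'$, it follows that $|\Delta_{j+1}|\le2|\Delta_j|+Cc'$. If $c'$ and $t/n$ are small enough, this is at most $c_1r_0$. The proof of Theorem~\ref{thm:main}(a) then applies at step $j+1$. It gives the asserted conclusions, and restores both induction bounds with the same constants.
\end{proof}

\appendix

\section{A Pfaffian formula for the second moment}

Moments of characteristic polynomials can be written as integrals over small matrices by means of anticommuting variables. This technique is classical; see Br\'ezin and Hikami \cite{BrH} for real symmetric ensembles. We derive the version that we need.

\begin{lemma}\label{lem:pf}
Identity \eqref{duality} holds for all real symmetric $A,V$, all real $\gamma,\kappa$ and all $r>0$.
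\end{lemma}

\begin{proof}
By rotational invariance we may take $A,V$ diagonal, and by continuity invertible. Put $\Lambda_1=A^{-1}-\kappa I_p$ and $\Lambda_2=V^{-1}-\gamma I_n$. Then $\det J(G)=\det A\,\det V\,D(G)$, where
\[
D(G)=\det\begin{pmatrix}\Lambda_1&-G^T\\G&\Lambda_2\end{pmatrix}=D(-G).
\]
Consider the complex antisymmetric matrix
\[
S=\begin{pmatrix}\Lambda_1\otimes\Omega_0&-\mathrm iG^T\otimes I_4\\ \mathrm iG\otimes I_4&\Lambda_2\otimes\Omega_0\end{pmatrix}.
\]
The eigenvalues of $\Omega_0$ are $\mathrm i,\mathrm i,-\mathrm i,-\mathrm i$. Diagonalizing it gives $\det S=D(G)^4$. Hence $\Pf S=\pm D(G)^2$ as polynomials in $(G,\Lambda_1,\Lambda_2)$. Setting $G=0$ shows that the sign is $+$.

Work in the exterior algebra with generators $\theta_j^a$ and $\chi_i^a$, for $j\in[p]$, $i\in[n]$ and $a\in[4]$, ordered as the rows of $S$. Let $[\,\cdot\,]$ denote the coefficient of the product of all generators. Elements of even degree commute. Put
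\[
\Theta_{ab}=\sum_j\theta_j^a\theta_j^b,\qquad\Xi_{ab}=\sum_i\chi_i^a\chi_i^b,
\]
and
\[
Y=\sum_{a<b}(\Omega_0)_{ab}\Bigl(\sum_jA_j^{-1}\theta_j^a\theta_j^b+\sum_iV_i^{-1}\chi_i^a\chi_i^b\Bigr).
\]
By the definition of the Pfaffian,
\[
\Pf S=\Bigl[\exp\Bigl(Y-\sum_{a<b}(\Omega_0)_{ab}(\kappa\Theta_{ab}+\gamma\Xi_{ab})+\mathrm i\sum_{i,j}G_{ij}\sum_a\chi_i^a\theta_j^a\Bigr)\Bigr].
\]
Taking the expectation over $G$ replaces the last term in the exponent by
\[
-\frac12\sum_{i,j}\Bigl(\sum_a\chi_i^a\theta_j^a\Bigr)^2=\sum_{a<b}\Xi_{ab}\Theta_{ab}.
\]
Since $\sum_{a<b}(\Omega_0)_{ab}^2=2$, we get
\[
\E\Pf S=e^{-2\gamma\kappa}\Bigl[\exp\Bigl(Y+\sum_{a<b}\bigl(\Xi_{ab}-\kappa(\Omega_0)_{ab}\bigr)\bigl(\Theta_{ab}-\gamma(\Omega_0)_{ab}\bigr)\Bigr)\Bigr].
\]
For commuting elements $x,x'$ of a finite-dimensional algebra, expanding the exponential gives
\[
e^{xx'}=\E\exp(r\Omega_{ab}x+\bar\Omega_{ab}x'/r).
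\]
Apply this to each of the six products. The scalar terms produce the factor $\exp(-r\kappa\langle\Omega\rangle-\gamma\langle\bar\Omega\rangle/r)$. The remaining exponent is a sum over the indices $i$ and $j$ separately, so the top coefficient factors as
\[
\prod_i\Pf(V_i^{-1}\Omega_0+r\Omega)\prod_j\Pf(A_j^{-1}\Omega_0+\bar\Omega/r).
\]
A $4\times4$ Pfaffian is homogeneous of degree two. Multiplying by $(\det A\det V)^2$ therefore gives \eqref{duality}.
\end{proof}

\section{Principal minors and Gaussian polynomials}

\begin{lemma}\label{lem:minors}
Let $B\in\R^{n\times n}$, and let $s$ be uniform on $\{\pm1\}^n$. Then
\[
\Phi:=\E\bigl[\det(I_n+\diag(s)B)^2\bigr]\ge1.
\]
If $\|B\|_{op}\le1/2$, then $\Phi\ge\exp(\frac12\sum_iB_{ii}^2)$.
\end{lemma}

\begin{proof}
For every $x\in\R^n$,
\[
\det(I_n+\diag(x)B)=\sum_{I\subset[n]}\det(B_{I,I})\prod_{i\in I}x_i.
\]
Hence $\Phi=\sum_I\det(B_{I,I})^2$, and the empty set contributes $1$. Now take $x_i=B_{ii}$ and $Z=\diag(x)B$. The Cauchy--Schwarz inequality gives
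\[
\det(I_n+Z)^2\le\Phi\prod_i(1+x_i^2)\le\Phi e^{\|x\|^2}.
\]
If $\|B\|_{op}\le1/2$, then $\|Z\|_{op}\le1/4$ and $\|Z\|_F^2\le\|x\|^2/4$. Apply $|\log(1+z)-z|\le|z|^2$ to the eigenvalues of $Z$, and use Schur's inequality. This gives
\[
\log|\det(I_n+Z)|\ge\tr Z-\|Z\|_F^2\ge\tfrac34\|x\|^2.
\]
The last two displays prove the claim.
\end{proof}

\begin{lemma}\label{lem:poly}
Let $f$ be a polynomial of degree at most $d$ on $\R^m$, and let $\xi\sim N(0,I_m)$. Then, for every $x\in\R^m$,
\[
f(x)^2\le\bigl[(m+1)(1+\|x\|)^2\bigr]^d\,\E[f(\xi)^2].
\]
\end{lemma}

\begin{proof}
The orthonormal Hermite polynomials are $H_j(u)=\E[(u+\mathrm i\xi_1)^j]/\sqrt{j!}$. Since $|\E\xi_1^l|\le\sqrt{l!}$, the binomial formula gives $|H_j(u)|\le(1+|u|)^j$. At most $(m+1)^d$ products of these polynomials have total degree at most $d$. Each is bounded at $x$ by $(1+\|x\|)^d$. Expand $f$ in this orthonormal family and apply the Cauchy--Schwarz inequality.
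\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} J.~R.~L. de Almeida and D.~J. Thouless.
Stability of the Sherrington--Kirkpatrick solution of a spin glass model.
\emph{J. Phys. A}, 11:983--990, 1978.

\bibitem{AMS} K. Asgari, A. Montanari, and B. Saeed.
Local minima of the empirical risk in high dimension: General theorems and convex examples.
arXiv:2502.01953, 2025.

\bibitem{Auddy} A. Auddy, H. Zou, K. Rahnama Rad, and A. Maleki.
Approximate leave-one-out cross validation for regression with $\ell_1$ regularizers.
In \emph{AISTATS}, pages 2377--2385, 2024.

\bibitem{BellecObs} P.~C. Bellec.
Observable adjustments in single-index models for regularized M-estimators with bounded $p/n$.
\emph{Ann. Statist.}, 53(2):531--560, 2025.

\bibitem{BellecI} P.~C. Bellec.
Simultaneous analysis of approximate leave-one-out cross-validation and mean-field inference I.
arXiv preprint, 2025.

\bibitem{BellecII} P.~C. Bellec.
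Simultaneous analysis of approximate leave-one-out cross-validation and mean-field inference II: General convex penalties.
arXiv:2611.21877, 2026.

\bibitem{BH} P. Breheny and J. Huang.
Coordinate descent algorithms for nonconvex penalized regression, with applications to biological feature selection.
\emph{Ann. Appl. Stat.}, 5(1):232--253, 2011.

\bibitem{BrH} E. Br\'ezin and S. Hikami.
Characteristic polynomials of real symmetric random matrices.
\emph{Comm. Math. Phys.}, 223:363--382, 2001.

\bibitem{EG} L.~C. Evans and R.~F. Gariepy.
\emph{Measure Theory and Fine Properties of Functions}.
CRC Press, 1992.

\bibitem{FL} J. Fan and R. Li.
Variable selection via nonconcave penalized likelihood and its oracle properties.
\emph{J. Amer. Statist. Assoc.}, 96:1348--1360, 2001.

\bibitem{HMT} N. Halko, P.-G. Martinsson, and J.~A. Tropp.
Finding structure with randomness: Probabilistic algorithms for constructing approximate matrix decompositions.
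\emph{SIAM Rev.}, 53(2):217--288, 2011.

\bibitem{Lin} H. Lin, S. Liu, A. Maleki, V. Mirrokni, C. Shang, D.~P. Woodruff, H. Yang, and W. Zhang.
On the accuracy of approximate leave-one-out with blockwise nonsmooth regularization in high-dimensions.
arXiv:2610.27502, 2026.

\bibitem{MBB} A. Maillard, G. Ben Arous, and G. Biroli.
Landscape complexity for the empirical risk of generalized linear models.
In \emph{Mathematical and Scientific Machine Learning}, 2020.

\bibitem{MFH} R. Mazumder, J.~H. Friedman, and T. Hastie.
SparseNet: Coordinate descent with nonconvex penalties.
\emph{J. Amer. Statist. Assoc.}, 106:1125--1138, 2011.

\bibitem{MS} A. Montanari and B. Saeed.
Topological trivialization in non-convex empirical risk minimization.
arXiv:2602.14969, 2026.

\bibitem{OS} T. Obuchi and A. Sakata.
Cross validation in sparse linear regression with piecewise continuous nonconvex penalties and its acceleration.
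\emph{J. Phys. A}, 52:414003, 2019.

\bibitem{OW} M. Opper and O. Winther.
Gaussian processes and SVM: Mean field results and leave-one-out.
In \emph{Advances in Large Margin Classifiers}. MIT Press, 2000.

\bibitem{RM} K. Rahnama Rad and A. Maleki.
A scalable estimate of the out-of-sample prediction error via approximate leave-one-out cross-validation.
\emph{J. R. Stat. Soc. Ser. B}, 82(4):965--996, 2020.

\bibitem{Vilucchio} M. Vilucchio, Y. Dandi, C. Gerbelot, and F. Krzakala.
Asymptotics of non-convex generalized linear models in high-dimensions: A proof of the replica formula.
arXiv preprint, 2025.

\bibitem{Wang} S. Wang, W. Zhou, A. Maleki, H. Lu, and V. Mirrokni.
Approximate leave-one-out for high-dimensional non-differentiable learning problems.
arXiv:1810.02716, 2018.

\bibitem{Xu} J. Xu, A. Maleki, K. Rahnama Rad, and D. Hsu.
Consistent risk estimation in moderately high-dimensional linear regression.
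\emph{IEEE Trans. Inf. Theory}, 67(9):5997--6030, 2021.

\bibitem{Zhang} C.-H. Zhang.
Nearly unbiased variable selection under minimax concave penalty.
\emph{Ann. Statist.}, 38(2):894--942, 2010.

\end{thebibliography}
\end{document}
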